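\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{theorem}{section} \numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Disc}{\operatorname{Disc}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Frob}{\operatorname{Frob}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[Zeros of twisted Shintani zeta functions]
{Twisted Shintani zeta functions have a positive proportion of their zeros off the critical line}
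\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We twist the Shintani zeta functions of binary cubic forms by the number of roots modulo $p$, minus one. For any fixed $\delta > 0$ and almost all primes $p \leq T^{\delta}$, we prove unconditionally that a positive proportion of the zeros at height $T$ lie off the critical line. This holds for every nonzero linear combination, including the self-dual ones. It gives a negative answer, for these twists, to a question of Thorne.
\end{abstract}

\maketitle

\section{Introduction}
The purpose of this paper is to show that {\itshape a positive proportion of the zeros of a typical twisted Shintani zeta function lie off the critical line}.

To see why one might have guessed otherwise, consider the Epstein zeta function
\begin{equation}\label{eqn_epstein}
\sum_{(m,n) \neq (0,0)} (m^2 + 5n^2)^{-s} = \zeta(s) L(s, \chi_{-20}) + L(s, \chi_{-4}) L(s, \chi_5).
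\end{equation}
It has a functional equation but no Euler product, and Davenport and Heilbronn \cite{DH1} showed that it violates the Riemann hypothesis. The violations are believed to be rare. Bombieri and Hejhal \cite{BH} proved, assuming GRH and a hypothesis on the spacing of zeros, that sums such as \eqref{eqn_epstein} have $100\%$ of their zeros on the critical line. (See Lamzouri and Lee \cite{LL} for counts of the exceptions.)

Now let $V_{\Z}$ be the lattice of integral binary cubic forms. Shintani \cite{S} continued the series
\begin{equation}\label{eqn_shintani}
\xi^{\pm}(s) := \sum_{\substack{x \in \SL_2(\Z) \backslash V_{\Z} \\ \pm \Disc(x) > 0}} \frac{|\Disc(x)|^{-s}}{|\Stab(x)|}
\end{equation}
to $\C$, and by work of Datskovsky--Wright, Ohno, and Nakagawa \cite{DW, O, N}, each of $\sqrt{3}\, \xi^+ \pm \xi^-$ has a self-dual functional equation of degree four. Thorne \cite{T2} began the study of their zeros. In \cite{T1} he proved that these functions are not finite sums of Euler products, so that \cite{BH} does not apply, and he asked whether most of their zeros are nevertheless on the critical line. Subconvexity has since been proved by Hough and Lee \cite{HL}, but we know of no previous result on this question for any Shintani zeta function of binary cubic forms.

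We answer it for the twists of prime level. For a prime $p$, let $\lambda_p(x) + 1$ be the number of zeros of the form $x$ in $\mathbb{P}^1(\F_p)$, and put
\begin{equation}\label{eqn_twist}
\xi_p^{\pm}(s) := \sum_{\substack{x \in \SL_2(\Z) \backslash V_{\Z} \\ \pm \Disc(x) > 0}} \lambda_p(x) \frac{|\Disc(x)|^{-s}}{|\Stab(x)|}.
\end{equation}
Thus $\xi^{\pm} + \xi_p^{\pm}$ counts $\Gamma_0(p)$-classes of forms with a marked root modulo $p$, and $\xi_p^{\pm}$ is the part which is new at level $p$. These twists arise in the sieve from cubic rings to cubic fields, and in the study of the Dedekind zeta functions of cubic fields \cite{BST, SST, A}. As we check in Section \ref{sec_more}, the functions $p^s \xi_p^{\pm}(s)$ satisfy the same functional equations as $\xi^{\pm}(s)$. In particular $\sqrt{3}\, \xi_p^+ \pm \xi_p^-$ are again self-dual.

Write $N(F; \sigma, T)$ for the number of zeros of $F$, with multiplicity, in the region $\re s > \sigma$, $T < \im s \leq 2T$.

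\begin{theorem}\label{thm_main}
Fix $\delta, \varepsilon > 0$ and complex numbers $C_+, C_-$, not both zero, and put $\xi_p := C_+ \xi_p^+ + C_- \xi_p^-$. There is a constant $A$ with the following property. If $\eta = \eta(T)$ satisfies $\eta \geq A/\log T$ and $\eta \to 0$ as $T \to \infty$, then
\begin{equation}\label{eqn_main}
N\big(\xi_p; \tfrac12 + \eta, T\big) \geq (1 - \varepsilon) \frac{T}{4 \pi \eta}
\end{equation}
for all but $o(\pi(T^{\delta}))$ of the primes $p \leq T^{\delta}$.

In particular there is a constant $c > 0$ such that, for all but $o(\pi(T^{\delta}))$ of these primes, a proportion at least $c$ of the zeros of $\xi_p$ with $T < \im s \leq 2T$ lie off the critical line.
\end{theorem}

In other words, the conclusion of Bombieri and Hejhal is false for these zeta functions. The theorem is unconditional. It falls short of the original question in that the level must grow with the height, although only like an arbitrarily small power: we do not settle the case of the untwisted functions \eqref{eqn_shintani}.

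Zeros near the critical line are usually located by approximating the function in mean square by a Dirichlet polynomial. In degree four this is comparable to the eighth moment problem for $\zeta(s)$. We avoid it by means of a general criterion, which requires information only about a short initial segment of the series.

Call a Dirichlet series $F(s) = \sum_n a(n) n^{-s}$ {\itshape $(T, C)$-regular} if:
\begin{itemize}
\item $|a(n)| \leq (nT)^C$ for all $n$, and the first nonzero coefficient $a(n_0)$ satisfies $|a(n_0)| \geq T^{-C}$;
\item $F$ continues holomorphically to the points within distance $T^{1/2}/C$ of the segment $[iT, 2iT]$, and $|F(s)| \leq T^{C(1 + |\re s|)}$ there.
\end{itemize}
Let $W(w) := \int_0^{\infty} e^{-wu} \, dB(u)$, where $B$ is a standard complex Brownian motion. This is the Gaussian analytic function on $\re w > 0$ with covariance $1/(w + \overline{w'})$.

\begin{theorem}\label{thm_crit}
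Fix $C \geq 1$ and $0 < \kappa \leq \frac18$. Consider a sequence of triples $(F, T, \eta)$ in which $F$ is $(T, C)$-regular, $\eta \to 0$, and $\eta \log T \to \infty$. Put $X := \lfloor T^{\kappa} \rfloor$, let $\tau$ be uniformly distributed in $[T, 2T]$, and put
\begin{equation}\label{eqn_Z}
Z(w) := \sqrt{\eta} \sum_{n \leq X} a(n) n^{-1/2 - i \tau - \eta w}.
\end{equation}
Suppose that
\begin{equation}\label{eqn_L2}
\eta \sum_{n \leq X} |a(n)|^2 n^{-1 - 2\eta} \ll 1,
\end{equation}
and that $Z$ converges in law, as a random analytic function on $\re w > 1$, to $\sqrt{V}\, W$ for some random variable $V > 0$. Then
$$\liminf \frac{\eta}{T} N\big(F; \tfrac12 + \eta, T\big) \geq \frac{1}{4\pi}.$$
\end{theorem}

Here is the idea. If $F$ has very many zeros to the right of $\frac12 + \eta$, there is nothing to prove. Otherwise $F'/F$ has few poles there, and a convexity argument forces it to be close to the logarithmic derivative of the short polynomial. Then $F$ inherits the zeros of that polynomial.

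To deduce Theorem \ref{thm_main}, we group the forms according to the cubic algebras which they define. As $p$ varies, its splitting in cubic fields with different quadratic resolvents is nearly independent. This gives a central limit theorem in the Galois group, which a large sieve transfers to almost all primes. The reducible forms behave like a sum of Euler products, and for that reason their contribution is usually negligible.
\\
\\
{\bf Closing remarks.} Thorne also asked for a conjecture. If the Gaussian behavior found here persists over the full length of the approximate functional equation, then on the critical line a self-dual combination resembles a random real trigonometric polynomial. Dunnage \cite{Du} showed that a proportion $1/\sqrt{3}$ of the zeros of such a polynomial are real. We therefore conjecture that the proportion of zeros on the critical line is $1/\sqrt{3}$ for $\sqrt{3}\, \xi^+ \pm \xi^-$, and is zero for $\xi^+$ and $\xi^-$. This is only a heuristic.

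The functions \eqref{eqn_shintani} are regular, so what prevents us from applying Theorem \ref{thm_crit} to them is arithmetic. Already \eqref{eqn_L2} would require a sharp bound for the mean square of the $3$-torsion in class groups of quadratic fields (compare \cite{HP}), and the central limit theorem would require more. Averaging over $p$ replaces this mean square by the mean.

\section{Acknowledgments}
We record the sources of the ideas that we borrow. The question is from \cite{T1}. That $W$ is the scaling limit of Dirichlet series with independent coefficients is due to Buraczewski, Dong, Iksanov, and Marynych \cite{BDIM}. The proof of Theorem \ref{thm_crit} combines Littlewood's lemma with Cartan's identity from Nevanlinna theory. Lemma \ref{lem_sieve} is a large sieve of the type proved by Duke and Kowalski \cite{DK} and, with sieve weights, by Thorner and Zaman \cite{TZ}. Lemma \ref{lem_red} is an easy instance of the extra cancellation in multiplicative sums studied by Harper \cite{Ha}.

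\section{Proof of Theorem \ref{thm_crit}}
We write $\calL := \log T$, and $\E_{\tau}$ for the average over $\tau \in [T, 2T]$. We will often use the mean value theorem
$$\E_{\tau} \Big| \sum_{n \leq T} c_n n^{-i\tau} \Big|^2 \ll \sum_n |c_n|^2.$$
Put $I_F(\sigma) := \E_{\tau} \log |F(\sigma + i\tau)|$.

\begin{lemma}\label{lem_reg}
Let $F$ be $(T, C)$-regular with $n_0 \leq T^{1/4}$, and let $T$ be large. With implied constants depending only on $C$:
\begin{enumerate}[(i)]
\item $F$ has $O(T \calL)$ zeros with $\re s \geq 0$ and $T < \im s \leq 2T$.
\item For $\frac12 \leq \sigma \leq 1$ we have $\E_{\tau} \log^+ \big| \calL^{-1} \frac{F'}{F}(\sigma + i\tau) \big| \ll 1$.
\item For $\frac12 \leq \sigma_1 \leq \sigma_2 \leq 1$ we have
$$I_F(\sigma_1) - I_F(\sigma_2) = \int_{\sigma_1}^{\sigma_2} \Big( \log n_0 + \frac{2\pi}{T} N(F; \sigma, T) \Big) d\sigma + O(T^{-1/2}).$$
\end{enumerate}
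\end{lemma}

\begin{proof}
Put $R := n_0 \calL^2$. As $(1 + 1/n_0)^{-R} \leq 2^{-\calL^2}$, we have
\begin{equation}\label{eqn_right}
F(s) = a(n_0) n_0^{-s} \big(1 + O(T^{-1})\big) \qquad (\re s \geq R).
\end{equation}
Let $s_0 = R + it_0$ with $T \leq t_0 \leq 2T$. Then $|F(s)/F(s_0)| \leq e^{O(R \calL)}$ for $|s - s_0| \leq 8R$. By Jensen's formula there are $O(R\calL)$ zeros $\rho$ with $|\rho - s_0| \leq 4R$, and by \cite[\S 3.9, Lemma $\alpha$]{Ti},
\begin{equation}\label{eqn_partial}
\frac{F'}{F}(s) = \sum_{|\rho - s_0| \leq 4R} \frac{1}{s - \rho} + O(\calL) \qquad (|s - s_0| \leq 2R).
\end{equation}
The rectangle $[0, R] \times [T, 2T]$ is covered by $O(T/R)$ of the discs $|s - s_0| \leq 2R$, which proves (i).

For any $z_1, \dots, z_n \in \C$, the set of real $t$ with $|\sum_i (t - z_i)^{-1}| > y$ has measure $O(n/y)$. (Apply the weak type inequality for Cauchy transforms of measures \cite{Lo} to the points in each half-plane separately.) By \eqref{eqn_partial}, the probability that $|\frac{F'}{F}(\sigma + i\tau)| > y \calL$ is therefore $O(1/y)$. This proves (ii).

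Finally, apply the argument principle to $[\sigma, R] \times [T, 2T]$, raising the horizontal sides slightly if they contain zeros. These sides contribute $O(R\calL)$ by \eqref{eqn_partial}, and the right side contributes $-T \log n_0 + O(1)$ by \eqref{eqn_right}. So for all but finitely many $\sigma \in [\frac12, 1]$,
$$2\pi N(F; \sigma, T) = -T \log n_0 - \int_T^{2T} \re \frac{F'}{F}(\sigma + it) \, dt + O(R\calL).$$
Integrating over $\sigma$ gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_crit}]
Put $\sigma_1 := \frac12 + \eta$ and $\nu := \eta N(F; \sigma_1, T)/T$. After passing to a subsequence we may suppose that $\nu$ tends to a finite limit, and we must show that this limit is at least $1/4\pi$. Let $G(s) := \sum_{n \leq X} a(n) n^{-s}$. Since $Z$ has a nonzero limit, $G$ is eventually nonzero, so $n_0 \leq X$. Define
\begin{equation}\label{eqn_Phi}
\Phi(s) := \frac{\sqrt{\eta}}{\calL} X^{s - \sigma_1} \Big( \frac{F'}{F}(s) G(s) - G'(s) \Big).
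\end{equation}
By \eqref{eqn_L2}, both $\sqrt{\eta}\, G$ and $\sqrt{\eta}\, G'/\calL$ have bounded mean square at $\sigma_1 + i\tau$. With Lemma \ref{lem_reg}(ii) this gives
\begin{equation}\label{eqn_start}
\E_{\tau} \log^+ |\Phi(\sigma_1 + i\tau)| \ll 1.
\end{equation}

We first show that this bound persists to the right, despite the factor $X^{s - \sigma_1}$. The Dirichlet series
$$F'G - FG' = (F - G)'G - (F - G)G'$$
is supported on $n > n_0 X$. Hence for real $\theta$,
$$F_{\theta}(s) := X^{-s} F(s) \big(\Phi(s) - e^{i\theta}\big)$$
is a Dirichlet series with first term $-e^{i\theta} a(n_0) (n_0 X)^{-s}$, where $n_0 X \leq T^{1/4}$. By Cauchy's estimate for $F'$, it is $(T, C')$-regular for some $C'$ depending only on $C$.

Apply Lemma \ref{lem_reg}(iii) to $F_{\theta}$ and to $F$, and discard the zeros of $F_{\theta}$. Since $I_{\Phi - e^{i\theta}}(\sigma) = I_{F_{\theta}}(\sigma) - I_F(\sigma) + \sigma \log X$, the terms $\log n_0$ and $\log X$ cancel. For $\sigma_1 \leq \sigma_2 \leq 1$ we obtain
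$$I_{\Phi - e^{i\theta}}(\sigma_2) \leq I_{\Phi - e^{i\theta}}(\sigma_1) + 2\pi \nu \, \frac{\sigma_2 - \sigma_1}{\eta} + O(T^{-1/2}).$$
The mean of $\log|z - e^{i\theta}|$ over $\theta$ is $\log^+ |z|$. Averaging over $\theta$ and using \eqref{eqn_start}, we find for any fixed $Y > 1$ that
\begin{equation}\label{eqn_persist}
\E_{\tau} \log^+ \big| \Phi\big(\tfrac12 + \eta x + i\tau\big) \big| \ll_Y 1 \qquad (1 \leq x \leq Y).
\end{equation}

We now compare zeros. Regard $F$ and $\Phi$ as functions of $w$, through $s = \frac12 + i\tau + \eta w$. Let $\Omega$ be the rectangle $1 < \re w < Y$, $0 < \im w < 1$, and fix a closed rectangle $\Omega' \subset \Omega$. We work on the event $\tau \leq 2T - 1$, whose probability tends to one. Let $\Pi(w)$ be the monic polynomial whose zeros are those of $F$ in $\Omega$. A given zero of $F$ lies in $\Omega$ for a set of $\tau$ of measure at most $\eta$, so
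\begin{equation}\label{eqn_degree}
\E_{\tau} \deg \Pi \leq \nu.
\end{equation}

The product $\Phi \Pi$ is holomorphic on $\Omega$. By \eqref{eqn_persist} and \eqref{eqn_degree}, the integral of $\log^+ |\Phi \Pi|$ over $\Omega$ has bounded expectation. The integrand is subharmonic, so $\max_{\Omega'} |\Phi \Pi|$ is bounded in probability. At any zero $w \in \Omega'$ of $Z$ we have
\begin{equation}\label{eqn_small}
|Z'(w) \Pi(w)| \leq \eta \calL \, X^{-\eta(\re w - 1)} \max_{\Omega'} |\Phi \Pi|.
\end{equation}
Indeed, the left side vanishes if $F$ vanishes at $w$, and otherwise this follows from \eqref{eqn_Phi} and $Z' = \eta^{3/2} G'$. Since $\eta \calL \to \infty$ and $\log X \sim \kappa \calL$, the right side is at most a random quantity $\beta$, independent of $w$, which tends to zero in probability.

Suppose that an analytic function $Z_0$ has at least $k$ simple zeros in the interior of $\Omega'$. If $(Z, \beta)$ is sufficiently close to $(Z_0, 0)$, then Hurwitz's theorem and \eqref{eqn_small} show that $\Pi$ is as small as we please at $k$ points whose mutual distances are bounded below. As $\Pi$ is monic, this forces $\deg \Pi \geq k$.

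The zeros of $W$ are almost surely simple, and by the Edelman--Kostlan formula their intensity at $x + iy$ is $1/(4\pi x^2)$; see \cite[\S 2.4]{HKPV}. Since $(Z, \beta) \to (\sqrt{V}\, W, 0)$ in law, the lower limit of the probability that $\deg \Pi \geq k$ is at least the probability that $W$ has $k$ or more zeros inside $\Omega'$. Summing over $k$ and using \eqref{eqn_degree}, we conclude that
$$\lim \nu \geq \iint_{\Omega'} \frac{dx \, dy}{4 \pi x^2}.$$
The theorem follows on letting $\Omega'$ exhaust $\Omega$, and then letting $Y \to \infty$.
\end{proof}

\section{Proof of Theorem \ref{thm_main}}
Write $\xi_p(s) = \sum_n a_p(n) n^{-s}$ and $P := T^{\delta}$. We may restrict to primes $p > \sqrt{P}$. Implied constants may depend on $\delta$ and $C_{\pm}$.

We first check that $\xi_p$ is $(T, C)$-regular for a fixed $C$. The functions $(s - 1)(s - \frac56) \xi_p^{\pm}(s)$ are entire of finite order, and
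\begin{multline}\label{eqn_fe}
\begin{pmatrix} \xi_p^+(1 - s) \\ \xi_p^-(1 - s) \end{pmatrix}
= p^{4s} \, \frac{3^{6s - 2}}{2 \pi^{4s}} \, \Gamma(s)^2 \, \Gamma\big(s - \tfrac16\big) \Gamma\big(s + \tfrac16\big) \\ \times
\begin{pmatrix} \sin 2\pi s & \sin \pi s \\ 3 \sin \pi s & \sin 2\pi s \end{pmatrix}
\begin{pmatrix} \widehat{\xi}_p^{\,+}(s) \\ \widehat{\xi}_p^{\,-}(s) \end{pmatrix};
\end{multline}
see \cite[\S 4]{TT} or \cite[Theorem 5.1]{SST}. Here $\widehat{\xi}_p^{\,\pm}$ is defined as in \eqref{eqn_twist}, but using the forms whose middle coefficients are divisible by $3$, and using the finite Fourier transform $\widehat{\lambda}_p$ (normalized as an average) in place of $\lambda_p$. All these series converge absolutely for $\re s > 1$, and $|\lambda_p|, |\widehat{\lambda}_p| \leq p$. The upper bounds required for regularity follow from Stirling's formula and the Phragm\'en--Lindel\"of principle. As for the first coefficient, $a_p(1) = \frac23 C_+$, while if $C_+ = 0$ then every $a_p(n)$ lies in $\frac13 C_- \Z$.

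Next we describe the coefficients. Let $K$ run over the \'etale cubic $\Q$-algebras, and let $\calF$ be the set of non-Galois cubic fields. Write the discriminant of $K$ as $D_K = d_K f^2$, with $d_K$ a fundamental discriminant or $1$, and let $C_K$ be $C_+$ or $C_-$ according to its sign. Let $\lambda_K + 1$ be the permutation character of $\Gamma := \Gal(\overline{\Q}/\Q)$ attached to $K$. By the Delone--Faddeev correspondence and \cite{DW}, for $n < p$ we have
\begin{equation}\label{eqn_coeff}
a_p(n) = \sum_{|D_K| m^2 = n} \frac{2 C_K}{|\Aut K|} \, o_K(m) \lambda_K(\Frob_p),
\end{equation}
where $o_K(m)$ is the number of orders of index $m$ in $K$, and
\begin{equation}\label{eqn_orders}
\sum_m o_K(m) m^{-s} = \zeta(2s) \zeta(3s - 1) \frac{\zeta_K(s)}{\zeta_K(2s)}.
\end{equation}
Thus $o_K(m) \ll m^{1/3 + \epsilon}$, and $o_K(m)$ depends only on the splitting types in $K$ of the primes dividing $m$.

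Let $h_3(d)$ be the size of the $3$-torsion in the class group of $\Q(\sqrt{d})$. By class field theory, $O(3^{\omega(f)} h_3(d))$ algebras have discriminant $df^2$, and Ellenberg and Venkatesh \cite{EV} proved that $h_3(d) \ll |d|^{1/3 + \epsilon}$. Consequently
\begin{equation}\label{eqn_pointwise}
\sum_{D_K m^2 = d r^2} o_K(m) \ll (|d| r)^{2/5}.
\end{equation}

We also use the Davenport--Heilbronn theorems \cite{DH2, BST}. They state that $\sum_{|d| \leq y} h_3(d) \ll y$, and that the number of $K \in \calF$ with $0 < \pm D_K \leq y$, having prescribed splitting types $t_{\ell}$ at finitely many primes $\ell$, is asymptotic to $c_{\pm} y \prod_{\ell} \pi_{\ell}(t_{\ell})$. Here $c_{\pm} > 0$, and $\pi_{\ell}$ is a probability distribution on splitting types.

We need three lemmas. In the first, $\E_{\Gamma}$ denotes the average over $\Gamma$ with respect to Haar measure.

\begin{lemma}\label{lem_sieve}
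For each $k \geq 1$ there is a constant $0 < \kappa_k < \frac12$ with the following property. If $\Psi$ is a polynomial of degree at most $k$ in the characters $\lambda_K$ with $K \in \calF$ and $|D_K| \leq P^{\kappa_k}$, then
$$\sum_{\sqrt{P} < p \leq P} |\Psi(\Frob_p)|^2 \ll_k \pi(P) \, \E_{\Gamma} |\Psi|^2.$$
\end{lemma}

\begin{proof}
Expand $\Psi = \sum_{\psi} c_{\psi} \psi$ in irreducible characters, so that $\E_{\Gamma} |\Psi|^2 = \sum |c_{\psi}|^2$. There are $O_k(P^{k \kappa_k})$ characters, each of degree at most $2^k$. For squarefree $q$ put $\psi(q) := \prod_{\ell \mid q} \psi(\Frob_{\ell})$, where a ramified prime contributes the factor zero.

Fix real smooth compactly supported functions $u$ and $U$, with $u$ supported in $(-1, 1)$, $u(0) = 1$, $U \geq 0$, and $U = 1$ on $[0, 1]$. Put $z := P^{1/100}$ and
$$\varpi(q) := \Big( \sum_{e \mid q} \mu(e) \, u\Big(\frac{\log e}{\log z}\Big) \Big)^2.$$
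As $\varpi(p) = 1$ for $p > z$, our sum is at most
\begin{equation}\label{eqn_majorant}
\sum_{\psi, \psi'} c_{\psi} \overline{c_{\psi'}} \sum_q \mu^2(q) \varpi(q) \psi(q) \overline{\psi'(q)} \, U(q/P).
\end{equation}

Suppose that $\psi \neq \psi'$. The character $\psi \overline{\psi'}$ has no trivial constituent, and it factors through a subgroup of $S_3^{2k}$. Such a group is supersolvable, hence monomial. So $L(s, \psi \overline{\psi'})$ is a product of entire Hecke $L$-functions, and its conductor is $P^{O_k(\kappa_k)}$. For $e \leq z^2$, the series $\sum_{e \mid q} \mu^2(q) \psi(q) \overline{\psi'(q)} q^{-s}$ is this $L$-function times a function which is holomorphic and $O_k(P^{1/100})$ for $\re s \geq \frac34$. Opening $\varpi$, shifting a contour to this line, and using the convexity bound, we see that the inner sum in \eqref{eqn_majorant} is $\ll_k P^{4/5 + O_k(\kappa_k)}$. If $\kappa_k$ is small enough, these terms contribute $O_k(P^{9/10} \sum |c_{\psi}|^2)$ in all.

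For the diagonal terms, write $u(y) = \int \widehat{u}(t) e^{ity} dt$. By Cauchy--Schwarz,
$$\varpi(q) \ll \int |\widehat{u}(t)| \prod_{\ell \mid q} \big|1 - \ell^{it/\log z}\big|^2 \, dt.$$
We have $|\psi(\ell)|^2 \leq 4^k$ and $\sum_{\ell \ll P} \ell^{-1} |1 - \ell^{it/\log z}|^2 \ll \log(2 + |t|)$. The standard upper bound for sums of nonnegative multiplicative functions now bounds the inner sum in \eqref{eqn_majorant} by
$$O_k\Big( \frac{P}{\log P} \int |\widehat{u}(t)| (2 + |t|)^{O_k(1)} dt \Big) = O_k(\pi(P)). \qedhere$$
\end{proof}

From now on $\kappa := \min(\frac18, \delta \kappa_2)$ and $X := \lfloor T^{\kappa} \rfloor$, so that $X < p$. We define $Z$ by \eqref{eqn_Z} with $a(n) = a_p(n)$, and we always assume that $\re w \geq 1$, $T \to \infty$, and $\eta \to 0$. Let $Z_{\mathrm{ab}}$ be the contribution to $Z$, via \eqref{eqn_coeff}, of the algebras outside $\calF$.

\begin{lemma}\label{lem_red}
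The coefficients of $Z_{\mathrm{ab}}$ satisfy \eqref{eqn_L2}. For each fixed $w$ we have $Z_{\mathrm{ab}}(w) \to 0$ in probability with respect to $\tau$, uniformly in $p$.
\end{lemma}

\begin{proof}
By \eqref{eqn_pointwise}, the algebras with $d_K = 1$ contribute $O(\eta)$ to the sum in \eqref{eqn_L2}. The others are $K = \Q \times \Q(\sqrt{d})$, for which $\lambda_K(\Frob_p) = 1 + (\frac{d}{p})$. Their terms with $m \geq M$ contribute $O(M^{-1/5})$. This proves the first claim, and reduces the second to a single value of $m$ and a single sign of $d$.

Now $o_K(m)$ is periodic in $d$, and the indicator function of the fundamental discriminants agrees with a periodic one outside a set of arbitrarily small density. A periodic function of $|d|$ is a linear combination of functions $1_{e \mid d} \, \chi(|d|/e)$, with $\chi$ a Dirichlet character. It therefore suffices to treat
$$S := \sqrt{\eta} \sum_{n \leq X'} \alpha(n) n^{-s}, \qquad s = \tfrac12 + i\tau + \eta w,$$
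uniformly for $X' \leq X$ and for completely multiplicative $\alpha$ with $|\alpha| \leq 1$.

Fix a large $y$ and put $H := \prod_{\ell \leq y} (1 - \alpha(\ell) \ell^{-s})$. Multiplying $S$ by $H$ removes the $n \leq X'$ with a prime factor up to $y$, and introduces coefficients $O_y(1)$ on a range $X' < n \ll_y X'$. Hence $\E_{\tau} |HS|^2 \ll 1/\log y + o(1)$. On the other hand $\E_{\tau} (\log |H|)^2 \ll \log \log y + o(1)$. So, outside an event of probability $O(1/\log \log y) + o(1)$, we have $|HS| \leq (\log y)^{-1/4}$ and $|H| \geq (\log y)^{-1/8}$. As $y$ is arbitrary, $S \to 0$ in probability.
\end{proof}

We turn to the fields in $\calF$. For an integer $J \geq 0$, let $\calK_J$ be the set of pairs $(K, m)$ with
$$K \in \calF, \qquad |d_K| > \eta^{-30}, \qquad |D_K| \leq e^{J/\eta}, \qquad m \mid J!.$$
In particular $\calK_0$ is empty. We assume that $\eta \log T$ is large in terms of $J$, so that all these pairs have $|D_K| m^2 \leq X$. Define the following functions on $\Gamma$:
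\begin{align*}
Z_J(w) &:= \sqrt{\eta} \sum_{(K, m) \in \calK_J} 2 C_K \, o_K(m) \lambda_K \cdot \big(|D_K| m^2\big)^{-1/2 - i\tau - \eta w}, \\
\Delta_J &:= \eta \sum_{0 < |n| \leq X} |n|^{-1 - 2\eta} \bigg( \sum_{\substack{K \in \calF, \ D_K m^2 = n \\ (K, m) \notin \calK_J}} o_K(m) \lambda_K \bigg)^2.
\end{align*}
When they are evaluated at $\Frob_p$, the mean value theorem gives
\begin{equation}\label{eqn_tail}
\E_{\tau} |Z(w) - Z_{\mathrm{ab}}(w) - Z_J(w)|^2 \ll \Delta_J.
\end{equation}

To describe the limit of $Z_J$, choose splitting types $t = (t_{\ell})$ independently with the laws $\pi_{\ell}$, and let $o_t(m)$ be the corresponding coefficients in \eqref{eqn_orders}. Independently, let $\phi$ be a completely multiplicative function whose values at the primes are independent and uniform on the unit circle. Put
$$V_J := 4 \big(c_+ |C_+|^2 + c_- |C_-|^2\big) \, \E_t \Big| \sum_{m \mid J!} \frac{o_t(m) \phi(m)}{m} \Big|^2,$$
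which is a bounded function of $\phi$. Put also $W_J(w) := \int_0^J e^{-wu} dB(u)$, with $B$ independent of $\phi$.

As $J \to \infty$, the sum over $m$ converges in $L^2$ to an Euler product. By \eqref{eqn_orders} its factors are nonzero and of the form $1 + o_t(\ell) \phi(\ell)/\ell + O(\ell^{-2})$. Since $\sum_{\ell} o_t(\ell) \phi(\ell)/\ell$ converges almost surely, the product is almost surely nonzero. Therefore $V_J$ converges in $L^1$ to a random variable $V$ which is almost surely positive.

\begin{lemma}\label{lem_clt}
Fix $J$.
\begin{enumerate}[(i)]
\item We have $\E_{\Gamma} \Delta_J \ll (J + 1)^{-1/5} + o(1)$, with an implied constant independent of $J$, and the variance of $\Delta_J$ on $\Gamma$ tends to zero.
\item Let $\mathcal{M}(Z)$ be a fixed monomial in finitely many values $Z(w_i)$ and their conjugates. Then $\E_{\tau} \mathcal{M}(Z_J)$ converges in $L^2(\Gamma)$ to the constant $\E \, \mathcal{M}(\sqrt{V_J}\, W_J)$.
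\end{enumerate}
\end{lemma}

\begin{proof}
For $d \neq 1$, let $\chi_d$ be the quadratic character of $\Gamma$ attached to $\Q(\sqrt{d})$, and let $M_d$ be the compositum of $\Q(\sqrt{d})$ and the Galois closures of the $K \in \calF$ with $d_K = d$. Then $\Gal(M_d/\Q(\sqrt{d}))$ is an $\F_3$-vector space on which $\Gamma$ acts through $\chi_d$. The common kernel of all the $\chi_d$ surjects onto each of these spaces. As the characters $\chi_d$ are distinct, it surjects onto the product of any finite number of them.

It follows that, {\itshape conditionally on the values of all the $\chi_d$, the restrictions of a random element of $\Gamma$ to the fields $M_d$ are independent}, and each is uniform on the coset specified by $\chi_d$. The $\chi_d$ are pairwise independent, so without conditioning these restrictions are still pairwise independent.

If $\chi_{d_K} = -1$ then $\lambda_K = 0$. If $\chi_{d_K} = 1$, then $\lambda_K$ is the sum of a nontrivial cubic character and its conjugate, and different fields give different pairs of characters. Hence the conditional expectations are
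\begin{equation}\label{eqn_cond}
\E(\lambda_K \mid \chi) = 0, \qquad \E(\lambda_K \lambda_{K'} \mid \chi) = (1 + \chi_{d_K}) \, 1_{K = K'}.
\end{equation}

(i) By \eqref{eqn_cond},
$$\E_{\Gamma} \Delta_J \leq \eta \sum_{K \in \calF, \ (K, m) \notin \calK_J} o_K(m)^2 \big(|D_K| m^2\big)^{-1 - 2\eta}.$$
By the Davenport--Heilbronn theorems, the terms with $m > J$ contribute $O((J + 1)^{-1/5})$, those with $|D_K| > e^{J/\eta}$ contribute $O(e^{-2J})$, and those with $|d_K| \leq \eta^{-30}$ contribute $O(\eta \log(1/\eta))$. For the variance, write $\Delta_J = \sum_d Q_d$, where $Q_d$ collects the terms with $n = dr^2$. The $Q_d$ are pairwise independent, and $0 \leq Q_d \ll \eta$ by \eqref{eqn_pointwise}. So the variance is $O(\eta \, \E_{\Gamma} \Delta_J) = O(\eta)$.

(ii) Here implied constants may depend on $J$ and $\mathcal{M}$. Let $\tau'$ be an independent copy of $\tau$, and let $\widetilde{Z}_J$ be $Z_J$ with $\tau'$ in place of $\tau$ and with the same element of $\Gamma$. On expanding the square of the $L^2$ distance, we see that it suffices to prove that all joint moments of $Z_J$ and $\widetilde{Z}_J$ converge to those of two independent copies of $\sqrt{V_J}\, W_J$.

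Each value of $Z_J$, $\widetilde{Z}_J$, or their conjugates has the form $\sum_K b_K \lambda_K$. Here $\sum_K |b_K|^2 \ll 1$, and for each $d$ we have
\begin{equation}\label{eqn_block}
\sum_{d_K = d} |b_K| \ll \sqrt{\eta} \, |d|^{-1/10} \sum_f 3^{\omega(f)} f^{-1 - 2\eta} \ll \sqrt{\eta},
\end{equation}
since only $|d| > \eta^{-30}$ occur. Condition on $\tau$, $\tau'$, and all the $\chi_d$. Our values then form a sum over $d$ of independent centered vectors, each of size $O(\sqrt{\eta})$, with bounded total variance. So the joint cumulants of any fixed order at least three are $O(\sqrt{\eta})$. Up to this error, the conditional moments are those of a Gaussian vector with the second moments
$$\sum_K (1 + \chi_{d_K}) b_K b'_K,$$
where $(b_K)$ and $(b'_K)$ are the coefficients of two of our values. These second moments are bounded, so it is enough to find their joint limit in law.

The terms containing $\chi_{d_K}$ have mean square $\sum_d |\sum_{d_K = d} b_K b'_K|^2$, which is $O(\eta)$ by \eqref{eqn_block}. Expanding the sums over $m \mid J!$, we may write $\sum_K b_K b'_K$ as a bounded combination of sums
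\begin{equation}\label{eqn_cov}
\eta \sum_K o_K(m) o_K(m') |D_K|^{-1 - \eta(w + w') - i\theta}.
\end{equation}
Here $K$ runs over the fields of one sign occurring in $\calK_J$, each of $w, w'$ is one of the $w_i$ or its conjugate, and $\theta$ is a sum of two of the numbers $\pm \tau, \pm \tau'$.

Unless $\theta$ vanishes identically, \eqref{eqn_cov} has mean square $O(\eta^2)$, by the mean value theorem and \eqref{eqn_pointwise}. The remaining case pairs a value of $Z_J$ with a conjugate value of $Z_J$, or likewise for $\widetilde{Z}_J$. Then the condition $|d_K| > \eta^{-30}$ may be dropped as in (i). By the Davenport--Heilbronn theorem and partial summation, \eqref{eqn_cov} tends to
$$c_{\pm} \, \E_t \big(o_t(m) o_t(m')\big) \int_0^J e^{-(w + w')u} \, du.$$

Thus, up to errors tending to zero in probability, the conditional second moments of $Z_J$ are those of $W_J$ multiplied by $V_J$, where $V_J$ is evaluated at $\phi(m) = m^{-2i\tau}$. The same holds for $\widetilde{Z}_J$ with $\tau'$, and the mixed second moments vanish. By the Kronecker--Weyl theorem, the numbers $\ell^{-2i\tau}$ and $\ell^{-2i\tau'}$ for $\ell \leq J$ become independent and uniform on the circle. This proves (ii).
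\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Enumerate the monomials $\mathcal{M}_1, \mathcal{M}_2, \dots$ in the values and conjugate values at points $w \in \Q(i)$ with $\re w > 1$. Call $p > \sqrt{P}$ {\itshape $j$-good} if, for all $0 \leq J \leq j$ and $1 \leq h \leq j$, the inequalities
$$|\Delta_J - \E_{\Gamma} \Delta_J| \leq \frac1j, \qquad \Big| \E_{\tau} \mathcal{M}_h(Z_J) - \E \, \mathcal{M}_h\big(\sqrt{V_J}\, W_J\big) \Big| \leq \frac1j$$
hold at $\Frob_p$.

Each $\Delta_J$ is a quadratic polynomial in the $\lambda_K$ with $|D_K| \leq X \leq P^{\kappa_2}$. Each $\E_{\tau} \mathcal{M}_h(Z_J)$ is a polynomial of degree at most $\deg \mathcal{M}_h$ in the $\lambda_K$ with $|D_K| \leq e^{j/\eta}$. So there is a constant $A_j \geq j$ such that Lemma \ref{lem_sieve} applies to all of them when $\eta \log T \geq A_j$. In this range, Lemma \ref{lem_sieve}, Lemma \ref{lem_clt}, and Chebyshev's inequality show that all but $o(\pi(P))$ primes $p \leq P$ are $j$-good.

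Suppose that no $A_j$ has the property claimed for $A$. Then for each $j$ there is a function $\eta(T)$ for which \eqref{eqn_main} fails for a positive proportion of the primes, along a sequence of $T \to \infty$. We may therefore choose $T_j$, $\eta_j$, and a $j$-good prime $p_j \leq T_j^{\delta}$ for which \eqref{eqn_main} fails, with $\eta_j \leq 1/j$ and $\eta_j \log T_j \geq A_j$. We claim that the sequence $(\xi_{p_j}, T_j, \eta_j)$ satisfies the hypotheses of Theorem \ref{thm_crit}.

Regularity was checked above, and \eqref{eqn_L2} follows from Lemma \ref{lem_red} and the bound $\Delta_0 \ll 1$. For fixed $J$, the finite-dimensional distributions of $\sqrt{V_J}\, W_J$ are determined by their moments, because $V_J$ is bounded. Hence they are the limits of those of $Z_J$, at points of $\Q(i)$. By \eqref{eqn_tail} and Lemma \ref{lem_clt}(i),
$$\limsup_{j \to \infty} \E_{\tau} |Z(w) - Z_{\mathrm{ab}}(w) - Z_J(w)|^2 \ll (J + 1)^{-1/5}.$$
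Letting $J \to \infty$ and using Lemma \ref{lem_red}, we find that the finite-dimensional distributions of $Z$ at these points converge to those of $\sqrt{V}\, W$. Moreover $\E_{\tau} |Z(w)|^2 \ll 1$ uniformly for $\re w \geq 1$, so the laws of $Z$ are tight by Cauchy's formula and Montel's theorem. This proves the claim.

Theorem \ref{thm_crit} now shows that \eqref{eqn_main} holds for $p_j$ when $j$ is large, a contradiction. This proves the first assertion.

For the second, take $\varepsilon = \frac12$ and $\eta = A/\log T$. For almost all $p$ we obtain at least $T \log T/(8 \pi A)$ zeros off the critical line, while Lemma \ref{lem_reg}(i) allows only $O(T \log T)$ zeros on it. To apply that lemma we need $n_0 \leq T^{1/4}$. If $C_+ \neq 0$ then $n_0 = 1$. If $C_+ = 0$, then for a prime $\ell \equiv 3 \pmod 4$ with $3 < \ell < p$ and $(\frac{-\ell}{p}) = 1$, formula \eqref{eqn_coeff} gives $a_p(\ell) = 2C_-\big(1 + \sum_K \lambda_K(\Frob_p)\big)$, summed over the fields of discriminant $-\ell$. We avoid evaluating such sums by appealing to Lemma \ref{lem_clt} once more. If $n_0 > X$ then $Z = 0$ identically, and the argument above shows that this cannot happen along any sequence of $j$-good primes with $\eta_j \leq 1/j$ and $\eta_j \log T_j \geq A_j$. So, after enlarging $A$, we have $n_0 \leq X$ for all but $o(\pi(P))$ primes, as required.
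\end{proof}

\subsection{Complements to our results}\label{sec_more}
We close with two observations which were not needed above.
\\
\\
{\itshape The functional equation.} Let $p > 3$. Summing over the hyperplanes of forms with a given root shows that $\widehat{\lambda}_p$ is $p^{-1}$ times the indicator function of the {\itshape cubes}: the forms congruent modulo $p$ to a scalar multiple, possibly zero, of the cube of a linear form.

O'Dorney \cite{OD} derives the Ohno--Nakagawa identities from Poisson summation on $H^1(\Q, \F_3(\chi_d))$, by showing that the local counts of rings on the two sides are Fourier transforms of each other under Tate duality. The identities persist when weights are inserted at $p$, provided that the weighted local counts have the same property \cite[\S 12]{OD}.

Put $x = p^{-2s}$. In an \'etale cubic $\Q_p$-algebra, the orders whose forms are not cubes are the maximal order (unless it is totally ramified) and the products of $\Z_p$ with a nonmaximal quadratic order. The latter have $\lambda_p = 1$. The orders $\Z_p + pR$ have $\lambda_p = p$, and the other cubes have $\lambda_p = 0$. By \eqref{eqn_orders}, the weighted generating functions of orders by index are the following polynomials divided by $(1 - x)(1 - px^3)$, where $\lambda$ is the value of $\lambda_p$ on the maximal order:
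$$\begin{array}{l|c|c}
 & \text{weight } \lambda_p & \text{cubes} \\ \hline
\text{unramified} & \lambda + x + px^2 & x^2 + px^3 + p \lambda x^4 \\
\text{partially ramified} & 1 + px^2 & x + px^3 \\
\text{totally ramified} & px^2 & 1
\end{array}$$
The last row acquires a further factor $x$ from the discriminant. If $p \mid d$ the local $H^1$ is trivial. Otherwise the Fourier transform fixes the indicator function $1_{\mathrm{ur}}$ of the unramified classes, and it interchanges $\lambda 1_{\mathrm{ur}}$ with $1 - 1_{\mathrm{ur}}$. In both cases it takes the second column to $x$ times the first. Therefore
$$\widehat{\xi}_p^{\,+}(s) = 3^{-3s} p^{-1 - 2s} \xi_p^-(s), \qquad \widehat{\xi}_p^{\,-}(s) = 3^{1 - 3s} p^{-1 - 2s} \xi_p^+(s).$$
By \eqref{eqn_fe}, the functions $p^s \xi_p^{\pm}(s)$ satisfy the functional equations of $\xi^{\pm}(s)$, as asserted in the introduction.
\\
\\
{\itshape Other values.} Theorem \ref{thm_main} also holds for the solutions of $\xi_p(s) = a$, for any fixed $a \neq \frac23 C_+$. The series $\xi_p - a$ is regular, and subtracting $a$ changes $Z$ by only $O(\sqrt{\eta})$, so the proof is unchanged.

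\end{document}
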